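\documentclass{article}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage{fullpage}

\newcommand{\eps}{\varepsilon}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Two Choices Suffice to Move the Satisfiability Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
In an Achlioptas process for $k$-SAT, a formula on $n$ variables grows by one clause per step, selected on-line from several uniformly random candidates. Dani, D\'iaz, Hayes, and Moore proved that three candidates are enough to raise the satisfiability threshold for every $k$, and that two are enough for a finite range of $k$. We give a short proof that two are enough for every $k \ge 2$. A slight preference for unused variables makes the chosen formula, with high probability, a renamed copy of a uniformly random formula on $(1+\eps)n$ variables, so the threshold is multiplied by $1+\eps$. The opposite preference lowers it.
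\end{abstract}

\section{Introduction}

A random graph on $n$ vertices acquires a giant component when the number of edges passes $n/2$. Achlioptas asked whether a player can postpone this event if each step offers two random edges and she keeps one of them, knowing nothing about later offers. Bohman and Frieze~\cite{BF} showed that she can, by favoring edges between isolated vertices.

The same game can be played with Boolean formulas. Let $F_k(n,m)$ be the conjunction of $m$ independent clauses, each uniform among the $2^k \binom{n}{k}$ clauses on $k$ distinct variables from $x_1,\ldots,x_n$. Its \emph{density} is $m/n$. Throughout, $k$ is fixed, and ``w.h.p.'' means with probability tending to $1$ as $n \to \infty$. The object of the game is to move the constant $\alpha_k$ in the following statement, long known as the satisfiability threshold conjecture.

\begin{theorem}[\cite{CR,Goerdt} for $k=2$; \cite{Carenini,OpenAI} for $k \ge 3$]
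\label{thm:threshold}
For every $k \ge 2$ there is a constant $0 < \alpha_k < \infty$ such that $F_k(n,\lfloor \alpha n \rfloor)$ is w.h.p.\ satisfiable if $\alpha < \alpha_k$, and w.h.p.\ unsatisfiable if $\alpha > \alpha_k$.
\end{theorem}

\noindent
Ding, Sly, and Sun~\cite{DSS} had earlier proved this for large $k$. The general case is due to Carenini~\cite{Carenini}; a second proof~\cite{OpenAI} is explained by Gamarnik~\cite{Gamarnik}.

With $t$ choices, each step offers $t$ independent uniformly random clauses, and one of them is added to the formula. The decision may depend on the past and on coin flips, but not on future offers. A strategy \emph{raises the threshold} if its formula is w.h.p.\ satisfiable at some constant density above $\alpha_k$. It \emph{lowers the threshold} if its formula is w.h.p.\ unsatisfiable at some constant density below $\alpha_k$.

Sinclair and Vilenchik~\cite{SV} raised the $2$-SAT threshold with two choices, and Perkins~\cite{Perkins} raised the $k$-SAT threshold for every $k$ with a constant number of choices. The work closest to ours is that of Dani, D\'iaz, Hayes, and Moore~\cite{DDHM}. They proved that three choices raise the threshold for every $k \ge 2$, and that two do so for $3 \le k \le 25$ (extended to $k \le 50$ in the proceedings version). They asked whether two always suffice, and they also showed that two choices lower the threshold. Chatterjee~\cite{Chatterjee} has since studied rules that are symmetric in the signs.

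To raise the threshold for $k \ge 3$, these papers show that the chosen formula is satisfiable at some explicit density, and then check that this density exceeds a known upper bound on $\alpha_k$. In~\cite{DDHM}, the three-choice theorem uses the Mossel--Sen threshold for biased $2$-SAT~\cite{MS}, together with the bound $\alpha_3 \le 4.4898$ from~\cite{DKMP}. The two-choice theorems use numerical solutions of differential equations for three different algorithms.

We prove that two choices raise the threshold for every $k \ge 2$. Since extra choices can be ignored, this contains both the three-choice and the two-choice theorems of~\cite{DDHM}, and it answers their question. The proof never constructs a satisfying assignment or estimates $\alpha_k$. It rests on the observation that a random formula of constant density omits a constant fraction of its variables. A formula on slightly more than $n$ variables can therefore be written using only $n$ names, and two choices are enough to generate it. The shift we obtain is much smaller than those in~\cite{DDHM}.

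Some of the ingredients are borrowed. The preference for unused variables is in the spirit of~\cite{BF}. A comparison with a uniformly random formula on fewer variables is used in~\cite{DDHM} to lower the threshold. The method for sampling a nearly uniform distribution with two choices is the thinning rule of Dwivedi, Feldheim, Gurel-Gurevich, and Ramdas~\cite{DFGR}, in the form of~\cite[Lemma~2.1]{FGL}; we include its proof.

\section{Two Choices Suffice to Change the Number of Variables}

We begin with a single step. Let $p$ be a probability distribution on the $L = 2^k \binom{n}{k}$ clauses, and suppose that
\begin{equation}
\label{eq:flat}
p_{\max} \le 2 p_{\min} \, .
\end{equation}
Then two choices let us sample exactly from $p$. If the first clause offered is $c$, we keep it with probability $L(p(c)-p_{\min})$, and otherwise we take the second. This is a valid probability, since $0 \le L(p(c)-p_{\min}) \le L p_{\min} \le 1$. Averaging over the first clause, we take the second with probability $L p_{\min}$. So the clause we select equals $c$ with probability
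\[
\frac{1}{L} \cdot L \bigl( p(c)-p_{\min} \bigr) + L p_{\min} \cdot \frac{1}{L} = p(c) \, .
\]
Our strategy uses this rule to imitate a random formula on $N$ variables, where $N$ is close to $n$.

\begin{theorem}
\label{thm:imitate}
Fix $k \ge 2$ and $A > 0$, and let $\eps = e^{-kA}/(5k)$. If $0 < |N-n| \le \eps n$, there is a two-choice strategy on $n$ variables whose formula $H_m$ after $m$ steps satisfies
\[
\Pr[\mbox{$H_m$ is satisfiable}] = \Pr[\mbox{$F_k(N,m)$ is satisfiable}] + o(1) \, ,
\]
uniformly for $m \le AN$.
\end{theorem}

\begin{proof}
Let $d = |N-n|$. Reveal the clauses of $F_k(N,m)$ one at a time. When a variable appears for the first time, give it a name chosen uniformly from those among $x_1,\ldots,x_n$ that are not yet in use. Distinct variables get distinct names, so renaming does not affect satisfiability.

Suppose that $u$ names are in use, and call the next step \emph{safe} if $N-u \ge 4kd$. On a safe step,
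\begin{equation}
\label{eq:room}
\min(N,n)-u-(k-1) \ge 4kd-d-(k-1) \ge 2kd \, ,
\end{equation}
so in particular there are enough names for the next clause.

Consider a safe step, and a clause $c$ on $x_1,\ldots,x_n$ that contains $j$ unused names. The next clause of $F_k(N,m)$ consists of the $k-j$ already named literals of $c$ and $j$ literals on new variables with probability $2^j \binom{N-u}{j} / \bigl( 2^k \binom{N}{k} \bigr)$. Given this, the $j$ new literals, once renamed, are uniform among $2^j \binom{n-u}{j}$ possibilities. Hence, given the entire past, the next renamed clause is $c$ with probability
\begin{equation}
\label{eq:p}
p(c) = \frac{1}{2^k \binom{N}{k}} \, \prod_{i=0}^{j-1} \frac{N-u-i}{n-u-i} \, .
\end{equation}
This distribution depends only on the set of names in use. In each factor of the product, the numerator and denominator differ by $d$, and both are at least $2kd$ by~\eqref{eq:room}. The ratio of any two values of $p$ is a product of at most $k$ such factors or their reciprocals, so
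\[
\frac{p_{\max}}{p_{\min}} \le \left( 1+\frac{1}{2k} \right)^{\!k} < \sqrt{e} < 2 \, .
\]
Thus~\eqref{eq:flat} holds.

The strategy is now as follows. Regard the variables that occur in our own formula as the names in use. On a safe step, use the two choices to sample from~\eqref{eq:p}. On any other step, take the first clause. Up to the first unsafe step, our formula has the same transition probabilities as the renamed one, so we can couple the two to be identical. They then agree for all $m$ steps provided that $Z \ge 4kd$, where $Z$ is the number of variables omitted by $F_k(N,m)$.

It remains to check that $Z \ge 4kd$ w.h.p. A given variable is omitted with probability $q = (1-k/N)^m$. Two given variables are both omitted with probability $q \, (1-k/(N-1))^m \le q^2$, so $\operatorname{Var} Z \le N$. Since $m \le AN$ and $N \ge (1-\eps)n \ge 0.9 \, n$,
\[
\mathbb{E}[Z] = qN \ge \bigl( e^{-kA}-o(1) \bigr) N \ge \bigl( 4.5 \, k\eps - o(1) \bigr) n \, .
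\]
On the other hand $4kd \le 4k\eps n$, so Chebyshev's inequality gives $\Pr[Z < 4kd] = O(1/n)$.
\end{proof}

Note that the only facts we used about satisfiability are that it is unaffected by renaming variables and by discarding variables that do not occur.

\section{Two Choices Suffice to Raise or Lower the Threshold for Every $k$}

Fix any constant $A > \alpha_k$, and let $\eps$ be as in Theorem~\ref{thm:imitate}. For instance, we can take $A = 2^k$, since the first moment bound gives $\alpha_k \le 2^k \ln 2$.

\begin{theorem}
\label{thm:raise}
For every $k \ge 2$, there is a two-choice strategy that raises the $k$-SAT threshold. Its formula is w.h.p.\ satisfiable at every density $\alpha < (1+\eps)\alpha_k$.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:imitate} with $N = n + \lfloor \eps n \rfloor$ and $m = \lfloor \alpha n \rfloor$. Then $m/N \to \alpha/(1+\eps) < \alpha_k < A$. So $F_k(N,m)$ is w.h.p.\ satisfiable, and hence so is $H_m$.
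\end{proof}

\begin{theorem}
\label{thm:lower}
For every $k \ge 2$, there is a two-choice strategy that lowers the $k$-SAT threshold. Its formula is w.h.p.\ unsatisfiable at every density $\alpha > (1-\eps)\alpha_k$.
\end{theorem}

\begin{proof}
Choose $\beta$ with $\alpha_k < \beta < A$ and $(1-\eps)\beta < \alpha$. Apply Theorem~\ref{thm:imitate} with $N = n - \lfloor \eps n \rfloor$ and $m = \lfloor \beta N \rfloor$. Then $F_k(N,m)$ is w.h.p.\ unsatisfiable, and hence so is $H_m$. For large $n$ we have $m \le \lfloor \alpha n \rfloor$, and further clauses cannot restore satisfiability.
\end{proof}

How much of Theorem~\ref{thm:threshold} have we used? Theorem~\ref{thm:imitate} uses none of it. Suppose we simply define $\alpha_k$ as the supremum of the densities at which random $k$-SAT is w.h.p.\ satisfiable. This number is finite, and it is at least $1$ by the classical result for $2$-SAT~\cite{CR,Goerdt}. The proof of Theorem~\ref{thm:raise} then holds word for word. Likewise, Theorem~\ref{thm:lower} holds for the infimum of the densities at which random $k$-SAT is w.h.p.\ unsatisfiable.

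The role of Theorem~\ref{thm:threshold} is to say that these two numbers are equal. With it, Theorem~\ref{thm:raise} gives the strongest reading of ``raising the threshold,'' which~\cite{DDHM} obtains from explicit upper bounds instead: at every density between $\alpha_k$ and $(1+\eps)\alpha_k$, the chosen formula is w.h.p.\ satisfiable while the uniformly random formula is w.h.p.\ unsatisfiable.

\section{Conclusion}

Two choices let a formula on $n$ variables imitate a uniformly random formula on slightly more or slightly fewer variables, and so they move the satisfiability threshold in either direction for every $k \ge 2$. The sign-based strategies of~\cite{DDHM} keep some advantages in the cases they cover, and these suggest three questions.
\begin{enumerate}
\item Our $\eps$ is doubly exponentially small in $k$, because the method can gain no more than the fraction of omitted variables. Is there an equally short argument that gains a factor bounded away from $1$ for all $k$?
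\item The formulas of~\cite{DDHM} can be solved efficiently, while ours are copies of random formulas near the threshold. Is there a short proof, valid for all $k$, that two choices give efficiently solvable formulas above $\alpha_k$?
\item Our strategy must remember which variables have appeared. Does a comparison argument of this kind exist for a strategy that looks only at the two clauses on offer?
\end{enumerate}

\end{document}
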